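\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\setlist{topsep=0.4em,itemsep=0.1em}
\usepackage[bf,compact,small]{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spanop}{span}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
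\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\dbar}{\bar\partial}

\title{The sharp density theorem for $K$-finite windows\\
in the discrete series of $\mathrm{PSL}(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all lattices $\Gamma\subset\mathrm{PSL}(2,\R)$ along which a
$K$-finite vector $g\ne0$ of a projective discrete series representation
$\pi$ generates a complete system, a frame, or a Riesz sequence. These
vectors are the hyperbolic counterparts of polynomial--Gaussian windows.
Let $d_\pi$ be the formal dimension, and suppose $\Gamma\cap K$ is trivial.
Then $\pi(\Gamma)g$ is complete if and only if $d_\pi\vol(\Gamma)\le1$, a
frame if and only if $\Gamma$ is cocompact and $d_\pi\vol(\Gamma)<1$, and a
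Riesz sequence if and only if $d_\pi\vol(\Gamma)>1$. In contrast with Gabor
systems, there are no exceptional densities. The result extends to several
windows and to nontrivial stabilizers, and it gives the exact Nyquist density
on Fuchsian orbits for all Laguerre wavelets and all hyperbolic Landau levels.
We also show that every nonzero vector, after almost every rotation, generates
a complete system when $d_\pi\vol(\Gamma)\le1$. This answers Perelomov's
completeness question for this group for arbitrary windows in general position.
The proof combines translated Wronskians with an isoperimetric inequality for
fields of finite-rank projections.
\end{abstract}

\section{Main results}\label{sec:results}

Let $\D$ be the unit disc and put $y(z)=1-|z|^2$. The hyperbolic metric
$2|dz|/y$ has curvature $-1$, and we denote its area measure by $\mu$. Let
$G\cong\mathrm{PSL}(2,\R)$ be the group of holomorphic automorphisms of $\D$
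and $K$ the subgroup of rotations. For each $x\in G$ fix a holomorphic
logarithm of the derivative $x'$, and write
\[
 f|_tx=(x')^{t/2}\,(f\circ x),\qquad d_t=\frac{t-1}{4\pi},\qquad t\in\R .
\]
Throughout, $s>1$ is a real number. The weighted Bergman space $\cA_s$
consists of the holomorphic functions on $\D$ with
\[
 \norm f^2=d_s\int_\D|f|^2y^s\,d\mu<\infty .
\]
The operators $\pi(x)f=f|_sx^{-1}$ form a projective unitary representation of
$G$ on $\cA_s$ of formal dimension $d_s$. These representations and their
complex conjugates make up the projective discrete series of $G$. All our
statements pass to the conjugates.

A lattice is a discrete subgroup $\Gamma\subset G$ whose covolume
$\vol(\Gamma)=\mu(\Gamma\backslash\D)$ is finite. We write $\Gamma_p$ for the
stabilizer of $p\in\D$. The coherent system with window $g\in\cA_s$ is the
family
\[
 \cC(g,\Gamma)=\bigl(\pi(\gamma)g\bigr)_{\gamma\in\Gamma}.
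\]
Recall that a family $(g_\alpha)$ is \emph{complete} if its span is dense, a
\emph{frame} if $\sum_\alpha|\ip{f,g_\alpha}|^2\asymp\norm f^2$ for all $f$,
and a \emph{Riesz sequence} if
$\norm{\sum_\alpha c_\alpha g_\alpha}^2\asymp\sum_\alpha|c_\alpha|^2$ for all
finitely supported $(c_\alpha)$.

The $K$-finite vectors of $\cA_s$ are the polynomials. They play the role of
the polynomial--Gaussian windows $P(t)e^{-\pi t^2}$ in Gabor analysis: the
Bargmann transform turns those windows into polynomials, and the Hermite
functions into monomials. Our first result says that on the hyperbolic plane
the covolume alone decides the spanning properties of all such windows, apart
from the need for cocompactness in the frame property.

\begin{maintheorem}\label{thm:polynomial}
Let $\Gamma$ be a lattice with $\Gamma_0$ trivial, and let $g\ne0$ be a
polynomial of any degree. Then $\cC(g,\Gamma)$ is
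\begin{enumerate}[label=\textup{(\roman*)}]
\item complete in $\cA_s$ if and only if $d_s\vol(\Gamma)\le1$;
\item a frame for $\cA_s$ if and only if $\Gamma$ is cocompact and
      $d_s\vol(\Gamma)<1$;
\item a Riesz sequence if and only if $d_s\vol(\Gamma)>1$.
\end{enumerate}
\end{maintheorem}

For completeness, every assumption on the window can be dropped at the cost of
a null set of positions.

\begin{maintheorem}\label{thm:arbitrary}
Let $\Gamma$ be a lattice with $d_s\vol(\Gamma)\le1$, and let $g$ be any
nonzero element of $\cA_s$. Then $\cC(\pi(x)g,\Gamma)$ is complete for almost
every $x\in G$. If $\Gamma_0$ is trivial, it is complete for almost every
$x\in K$.
\end{maintheorem}

No window gives a complete system when $d_s\vol(\Gamma)>1$ \cite{Bekka,RvV}.
The null set cannot be omitted either, since $\pi|_\Gamma$ is reducible and $g$
may lie in a proper invariant subspace.

Theorem~\ref{thm:polynomial} is a special case of a result that allows
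stabilizers, several orbits, and several windows. For $p\in\D$ put
$\cP_p=\pi(x)\C[z]$, where $x\in G$ is any element with $x0=p$. A
\emph{$\Gamma$-periodic system} is a family $E=(E_p)_{p\in Z}$, where
$Z\subset\D$ is a nonempty finite union of $\Gamma$-orbits, each $E_p$ is a
nonzero finite-dimensional subspace of $\cP_p$, and
$\pi(\gamma)E_p=E_{\gamma p}$ for $\gamma\in\Gamma$. Its density is
\[
 D(E)=\frac1{\vol(\Gamma)}\sum_{p\in\Gamma\backslash Z}
       \frac{\dim E_p}{|\Gamma_p|}.
\]
Let $\cC(E)$ be the family obtained by choosing an orthonormal basis in each
$E_p$. The properties below do not depend on this choice.

\begin{maintheorem}\label{thm:periodic}
Let $\Gamma$ be a lattice and $E$ a $\Gamma$-periodic system. Then $\cC(E)$ is
\begin{enumerate}[label=\textup{(\roman*)}]
\item complete in $\cA_s$ if and only if $D(E)\ge d_s$;
\item a frame for $\cA_s$ if and only if $\Gamma$ is cocompact and $D(E)>d_s$;
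\item a Riesz sequence if and only if $D(E)<d_s$.
\end{enumerate}
\end{maintheorem}

The Cayley and Laplace transforms identify $\cA_s$ with the Hardy space
$H^2(\R)$. Up to a constant, the monomial $z^n$ becomes the Laguerre wavelet
\[
 \psi_n(t)=\int_0^\infty \xi^{(s-1)/2}e^{-\xi}L_n^{s-1}(2\xi)\,e^{it\xi}\,d\xi,
\]
and its coherent states become translates and dilates of $\psi_n$; see
\cite[Section~9]{RvV}. Taking $E_{x0}=\C\,\pi(x)z^n$ gives the following.

\begin{maincorollary}\label{cor:wavelets}
Let $Z$ be a nonempty finite union of orbits of a lattice $\Gamma$ in the upper
half-plane, and put $D=\vol(\Gamma)^{-1}\sum_{p\in\Gamma\backslash Z}|\Gamma_p|^{-1}$.
For every $n\ge0$, the wavelet system
\[
 \bigl\{\,b^{-1/2}\psi_n\bigl((\,\cdot-a)/b\bigr):a+ib\in Z\,\bigr\}
\]
is complete in $H^2(\R)$ if and only if $D\ge d_s$, a frame if and only if
$\Gamma$ is cocompact and $D>d_s$, and a Riesz sequence if and only if $D<d_s$.
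\end{maincorollary}

For example, on the orbit $\mathrm{PSL}(2,\Z)\cdot i$ the system is complete
exactly for $s\le7$ and a Riesz sequence exactly for $s>7$, whatever the value
of $n$. The range of the wavelet transform with window $\psi_n$ is the $n$th
hyperbolic Landau level for the magnetic field $B=s/2+n$; see \cite{ABGM}.
Corollary~\ref{cor:wavelets} therefore describes all periodic sets of
uniqueness, sampling, and interpolation for that level. The critical density
is $(2B-2n-1)/4\pi$.

\subsection{Known results and related work}

Perelomov \cite{Per72} asked when the coherent states indexed by a lattice are
complete, and he studied the hyperbolic plane in \cite{Per73}. The theory of
von Neumann dimension shows that $\pi|_\Gamma$ has \emph{some} cyclic vector,
and \emph{some} frame vector, exactly when $d_s\vol(\Gamma)\le1$; see
\cite{GHJ,Rad,Bekka,RvV}. It does not decide whether a given window is such a
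vector.

For the window $g=1$ the question is one about zeros and sampling of
holomorphic functions. Here one has Seip's density theorems \cite{Seip} and
Kelly-Lyth's lattice point estimates \cite{KL}. Jones \cite{Jones} proved
Theorem~\ref{thm:polynomial}(i) for $g=1$, including the critical case. We make
no claim of novelty for this window.

For $z^n$ with $n\ge1$ the transform is no longer holomorphic. Necessary
conditions were studied by Abreu, Balazs, de Gosson, and Mouayn \cite{ABGM}, by
Romero and van Velthoven \cite{RvV}, and by Abreu and Speckbacher \cite{AS};
see also \cite{Romero}. After deriving the necessary density condition for
these windows, Romero and van Velthoven \cite[Section~9]{RvV} point out that
they know of no corresponding sufficient condition.
Corollary~\ref{cor:wavelets} supplies the exact one. General discretization
theorems, which produce frames from sufficiently dense sets, do not settle the
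question, because the covolumes of lattices in $G$ are bounded away from zero.

Our starting point is recent work on the Euclidean problem. Faulhuber and
Petersen \cite{FP} found the frame set of the first Hermite function by forming
Wronskians of translates; rational lattices were also treated in \cite{LST}.
Lemvig \cite{Lemvig} extended the Wronskian method to every
polynomial--Gaussian window of degree $n$. He proved the frame property on
$a\Z\times b\Z$ when $ab<1$ is irrational, and when $ab=p/q$ in lowest terms
with $q-p>n$. Some rational exceptions do occur \cite{LN}. The use of
translated Wronskians below is taken from \cite{FP,Lemvig}, and
Lemma~\ref{lem:multiplicity}(a) is a version of Lemvig's multiplicity lemma.

Curvature prevents a direct transfer of their argument. A Wronskian of $N$
translates has zeros of order about $N$ on the lattice. In the Euclidean plane
its growth exponent is also linear in $N$, and Jensen's formula compares the
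two. On the hyperbolic plane the Wronskian has weight $N(s+N-1)$, so Jensen's
formula gives nothing as $N\to\infty$. Our main step,
Proposition~\ref{prop:zeros}, removes exactly $N^2$ from this weight. It
combines the classical Pl\"ucker curvature formula
\cite[Chapter~2, \S4]{GH} with a version for rank-$N$ projections of the
hyperbolic isoperimetric inequality $\int|\nabla\varphi|\,d\mu\ge\int|\varphi|\,d\mu$.
For $N=1$ this is the mechanism behind McKean's spectral bound \cite{McKean}.
Related sharp bounds for equivariant maps into Hilbert spheres are studied in
\cite{CLS}.

\subsection{Outline}

In Section~\ref{sec:reduction} we show that the failure of each of the three
spanning properties produces a Hilbert-space-valued automorphic form with
prescribed local behaviour on $Z$. Section~\ref{sec:wronskian} studies the
Wronskians of such forms. Section~\ref{sec:proofs} counts their zeros and
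proves Theorems~\ref{thm:polynomial} and~\ref{thm:periodic}.
Theorem~\ref{thm:arbitrary} is deduced in Section~\ref{sec:arbitrary}.

\section{Reduction to a differential relation}\label{sec:reduction}

Fix a $\Gamma$-periodic system $E$. Passing to a subgroup of finite index
changes neither $\cC(E)$, nor $D(E)$, nor cocompactness. By Selberg's lemma we
may therefore assume, until the end of Section~\ref{sec:proofs}, that $\Gamma$
is torsion-free. Then $X=\Gamma\backslash\D$ is a hyperbolic surface with
finitely many cusps. Let $p_1,\dots,p_m$ represent the orbits in $Z$, and put
\[
 V=\vol(\Gamma),\qquad r_i=\dim E_{p_i},\qquad r=r_1+\dots+r_m,
 \qquad\text{so that}\quad D(E)=r/V .
\]
The reproducing kernel of $\cA_s$ is $(1-\bar z\zeta)^{-s}$. We write
$k_z(\zeta)=y(z)^{s/2}(1-\bar z\zeta)^{-s}$ for the normalized kernel.

Since monomials are orthogonal, pairing with a polynomial is a combination of
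derivatives at $0$. Hence there is an $n\ge0$ such that, for all $p\in Z$ and
$g\in E_p$,
\begin{equation}\label{eq:functional}
 \ip{f,g}=\lambda_g(f):=\sum_{l=0}^na_l(g)\frac{f^{(l)}(p)}{l!},
 \qquad f\in\cA_s .
\end{equation}
The map $g\mapsto a(g)\in\C^{n+1}$ is conjugate-linear and injective on $E_p$.
We also apply $\lambda_g$ to germs at $p$ and to vector-valued functions.

We will use the $G$-invariant kernel
\[
 h(z,\zeta)=\frac{y(z)y(\zeta)}{|1-\bar z\zeta|^2}
           =\cosh^{-2}\bigl(\tfrac12\dist(z,\zeta)\bigr).
\]

\begin{lemma}[Localization]\label{lem:schur}
For $t>1$, the kernel $h^{t/2}$ defines bounded operators from $\ell^2(Z)$ to
$\ell^2(Z)$ and to $L^2(\mu)$. Moreover,
\begin{equation}\label{eq:decay}
 |\ip{g,k_z}|=|g(z)|y(z)^{s/2}\le C\norm g\,h(z,p)^{s/2},
 \qquad p\in Z,\ g\in E_p,
\end{equation}
and the synthesis operator $S\colon\bigoplus_{p\in Z}E_p\to\cA_s$,
$Sc=\sum_pc_p$, is bounded.
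\end{lemma}

\begin{proof}
The Forelli--Rudin estimate \cite[Theorem~1.7]{HKZ} states that
$\int_\D y(\zeta)^{a+2}|1-\bar z\zeta|^{-2-a-c}d\mu(\zeta)\le Cy(z)^{-c}$ for
$a>-1$ and $c>0$. With $a=(t-3)/2$ and $c=(t-1)/2$ it gives
\[
 \int_\D h(z,\zeta)^{t/2}y(\zeta)^{1/2}\,d\mu(\zeta)\le Cy(z)^{1/2}.
\]
The set $Z$ is separated, and the integrand varies by a bounded factor on
hyperbolic unit discs. So the same estimate holds for the sum over
$\zeta\in Z$, and Schur's test gives the first claim. For $p=0$,
\eqref{eq:decay} says that polynomials of degree at most $n$ are bounded on
$\D$ by a multiple of their norm. The general case follows by invariance. The
first two claims imply the third.
\end{proof}

Thus $\cC(E)$ is complete if and only if $S^*$ is injective, a frame if and
only if $S^*$ is bounded below, and a Riesz sequence if and only if $S$ is
bounded below.

We collect all translates of a function $f$ in one vector,
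\[
 F_f^t(z)=\bigl((f|_t\gamma)(z)\bigr)_{\gamma\in\Gamma}.
\]
We have $(f|_t\gamma)|_t\delta=\sigma_t(\gamma,\delta)f|_t(\gamma\delta)$ for
constants $\sigma_t(\gamma,\delta)$ of modulus one. Hence
$F_f^t|_t\delta=U_\delta F_f^t$ for $\delta\in\Gamma$, where
$(U_\delta c)_\gamma=\sigma_t(\gamma,\delta)c_{\gamma\delta}$ defines a unitary
operator on $\ell^2(\Gamma)$. The $\Gamma$-translates of a compact set have
bounded overlap. So for $f\in\cA_s$ and $\rho<1$, the mean value inequality and
unfolding give
\begin{equation}\label{eq:translates}
 \sum_{\gamma\in\Gamma}\sup_{|z|\le\rho}\bigl|(f|_s\gamma)(z)\bigr|^2
 \le C_\rho\norm f^2,
 \qquad
 d_s\int_X\norm{F_f^s}^2y^s\,d\mu=\norm f^2 .
\end{equation}
In particular, $F_f^s$ is a holomorphic function with values in
$\ell^2(\Gamma)$.

To turn approximate relations into exact ones, fix a free ultrafilter $\omega$
on $\N$ and let $\cH$ be the ultrapower of $\ell^2(\Gamma)$. This is the Hilbert
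space of classes $[v_j]$ of bounded sequences, with
$\norm{[v_j]}=\lim_\omega\norm{v_j}$. It contains $\ell^2(\Gamma)$ as the
constant sequences. Bounded operators on $\ell^2(\Gamma)$ act termwise on
$\cH$, and this preserves norms and positivity. If $F_j$ are holomorphic,
$\ell^2(\Gamma)$-valued, and locally uniformly bounded, then Cauchy's estimates
show that $F=[F_j]$ is holomorphic, that its Taylor and Laurent coefficients are
the classes of those of $F_j$, and that $\norm{F_j}\to\norm F$ along $\omega$
uniformly on compact sets.

By a \emph{tempered form of weight $t$} we mean a meromorphic function
$F\colon\D\to\cH$, holomorphic off $Z$, such that $F|_t\delta=U_\delta F$ for
all $\delta\in\Gamma$ and such that the function $\norm F^2y^t$ on $X$ is
integrable near the cusps.

\begin{proposition}[Reduction]\label{prop:reduction}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
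\item If $\cC(E)$ is not complete, there is a nonzero holomorphic tempered form
$F$ of weight $s$, with values in $\ell^2(\Gamma)$, such that
\begin{equation}\label{eq:relation}
 \dim\spanop\{F(p_i),F'(p_i),\dots,F^{(n)}(p_i)\}\le n+1-r_i,
 \qquad i=1,\dots,m .
\end{equation}
\item If $\Gamma$ is cocompact and $\cC(E)$ is not a frame, there is a nonzero
holomorphic tempered form of weight $s$ satisfying \eqref{eq:relation}.
\item If $\cC(E)$ is not a Riesz sequence, there is a nonzero tempered form of
weight $2-s$ whose principal part at each $p_i$ has order at most $n+1$ and has
coefficients spanning a space of dimension at most $r_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $g\in E_{p_i}$, the entries of $\lambda_g(F_f^s)$ are, up to unimodular
factors, the numbers $\ip{f,\pi(\gamma)g}$. Hence
\begin{equation}\label{eq:small}
 \norm{\lambda_g(F_f^s)}\le\norm g\,\norm{S^*f}.
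\end{equation}

(a) Take $f\ne0$ with $S^*f=0$, and put $F=F_f^s$. By \eqref{eq:translates}
this is a nonzero tempered form. By \eqref{eq:small} the $n+1$ vectors in
\eqref{eq:relation} satisfy $r_i$ independent linear relations.

(b) Take unit vectors $f_j$ with $S^*f_j\to0$, and put $F=[F_{f_j}^s]$. Again
$\lambda_g(F)=0$ for $g\in E_{p_i}$. Since $X$ is compact, the identity in
\eqref{eq:translates} passes to the limit, so $F\ne0$.

(c) Put $t=2-s$. We use the standard weighted Cauchy kernel
\[
 \Psi(z,\zeta)=\frac1{z-\zeta}\Bigl(\frac{y(z)}{1-\bar z\zeta}\Bigr)^{s-1}.
\]
The difference $\Psi(z,\zeta)-(z-\zeta)^{-1}$ is smooth on $\D\times\D$ and
holomorphic in $\zeta$. For $z\ne\zeta$ and $x\in G$,
\begin{equation}\label{eq:kernel}
 \dbar_z\Psi(z,\zeta)=-\frac{(s-1)\,y(z)^{s-2}}{(1-\bar z\zeta)^{s}},
 \qquad
 \Psi(xz,x\zeta)\,x'(z)^{t/2}x'(\zeta)^{s/2}=\Psi(z,\zeta).
\end{equation}
The first identity follows from
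$\dbar_z\bigl(y(z)/(1-\bar z\zeta)\bigr)=(\zeta-z)/(1-\bar z\zeta)^2$. For the
second, note that $x$ multiplies $z-\zeta$ by $x'(z)^{1/2}x'(\zeta)^{1/2}$ and
multiplies $y(z)/(1-\bar z\zeta)$ by $x'(z)^{1/2}x'(\zeta)^{-1/2}$.

For $g\in\cP_p$ and $z\ne p$, define $\phi_g(z)=\lambda_g(\Psi(z,\cdot))$.
Unitarity gives $\lambda_g(f)=\lambda_{g|_sx}(f|_sx)$ for $f\in\cA_s$, and hence
for all germs at $p$. So \eqref{eq:kernel} implies
\begin{equation}\label{eq:phi}
 \dbar\phi_g=-(s-1)y^{s-2}\,\bar g\quad\text{on }\D\setminus\{p\},
 \qquad \phi_g|_tx=\phi_{g|_sx}.
\end{equation}
For $g\in E_p$, the function $\phi_g$ differs from
$\sum_{l=0}^na_l(g)(z-p)^{-l-1}$ by a smooth function. Also, for every
$\varepsilon>0$,
\begin{equation}\label{eq:phi-decay}
 |\phi_g(z)|\,y(z)^{t/2}\le C_\varepsilon\norm g\,h(z,p)^{s/2}
 \qquad\text{if }\dist(z,p)\ge\varepsilon .
\end{equation}
Indeed, by \eqref{eq:phi} we may take $p=0$. The first $n+1$ Taylor
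coefficients of $\Psi(z,\cdot)$ at $0$ are then $O_\varepsilon(y(z)^{s-1})$,
and $s-1+t/2=s/2$.

Choose finitely supported unit vectors $c^j\in\bigoplus_pE_p$ with
$f_j:=Sc^j\to0$. Put
\[
 \Phi_j=\sum_{p\in Z}\phi_{c^j_p},\qquad F_j=F_{\Phi_j}^t .
\]
Let $X_\varepsilon\subset X$ be the image of $\{z:\dist(z,Z)\ge\varepsilon\}$.
By unfolding, \eqref{eq:phi-decay}, and Lemma~\ref{lem:schur},
\begin{equation}\label{eq:L2}
 \int_{X_\varepsilon}\norm{F_j}^2y^t\,d\mu\le C_\varepsilon
 \qquad\text{for all }j .
\end{equation}
By \eqref{eq:phi}, we have $\dbar F_j=-(s-1)y^{s-2}\,\overline{F^s_{f_j}}$
entrywise on $\D\setminus Z$. The right-hand side is smooth on $\D$, and it
tends to zero locally uniformly in $\ell^2(\Gamma)$ by \eqref{eq:translates}.

Fix $\rho<1$, and let $e_j$ be the Cauchy transform of this right-hand side
over the disc $|z|<\rho$. Then $e_j\to0$ uniformly, and the entries of
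$F_j-e_j$ are meromorphic in that disc. By \eqref{eq:L2} and the mean value
inequality, the functions $F_j-e_j$ are holomorphic with values in
$\ell^2(\Gamma)$ and locally uniformly bounded away from $Z$. As $\rho$ is
arbitrary and $[F_j]=[F_j-e_j]$, the function $F=[F_j]$ is holomorphic on
$\D\setminus Z$. It is equivariant, and it satisfies \eqref{eq:L2}, as one sees
by exhausting $X_\varepsilon$ with compact sets.

The entry of $F_j-e_j$ with index $\gamma$ has principal part
\[
 \sum_{l=0}^na_l\bigl(c^j_{\gamma p_i}|_s\gamma\bigr)(z-p_i)^{-l-1}
\]
at $p_i$, and $c^j_{\gamma p_i}|_s\gamma\in E_{p_i}$. Since $a(E_{p_i})$ has
dimension $r_i$, the $n+1$ coefficients of the principal part of $F_j-e_j$
satisfy $n+1-r_i$ independent linear relations which do not depend on $j$. These
relations pass to $F$. Finally, the squared norms of these coefficients, summed
over $i$ and $l$, are bounded below by a fixed positive multiple of
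$\sum_p\norm{c_p^j}^2=1$. Hence $F\ne0$.
\end{proof}

\section{Wronskians and an isoperimetric inequality}\label{sec:wronskian}

For a meromorphic function $F$ with values in $\cH$ and $N\ge1$, write
\[
 W_N=W_N(F)=F\wedge F'\wedge\dots\wedge F^{(N-1)} .
\]
This function takes values in the $N$th exterior power of $\cH$, and
$\norm{W_N}^2$ is the Gram determinant of $F,\dots,F^{(N-1)}$. When $F=F_f^s$,
the coordinates of $W_N$ are the Wronskians of all sets of $N$ translates
of $f$.

\begin{lemma}[Wronskian multiplicity]\label{lem:multiplicity}
Let $F=\sum_jv_j(z-p)^j$ be meromorphic near $p$, and let $1\le q\le n+1\le N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $F$ is holomorphic and $\dim\spanop\{v_0,\dots,v_n\}\le n+1-q$, then
$\ord_pW_N\ge q(N-n)$.
\item If $v_j=0$ for $j<-n-1$ and $\dim\spanop\{v_j:j<0\}\le q$, then
$\ord_pW_N\ge-q(N+n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
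By multilinearity, $W_N$ is a sum of scalar multiples of the terms
\[
 v_{j_1}\wedge\dots\wedge v_{j_N}\,(z-p)^{e_1+\dots+e_N},
 \qquad j_1<\dots<j_N,\qquad e_l=j_l-(l-1).
\]
The numbers $e_l$ are nondecreasing in $l$. Consider a nonzero term.

In case (a), we have $e_1\ge0$, and at most $n+1-q$ of the indices are at most
$n$. Hence $j_{n+2-q}\ge n+1$, so $e_l\ge q$ for $l\ge n+2-q$. The exponent is
at least $q(N-n-1+q)\ge q(N-n)$.

In case (b), we have $e_1\ge-n-1$, and at most $q$ of the indices are negative.
Hence $e_l\ge-q$ for $l>q$. The exponent is at least
$-q(n+1)-q(N-q)\ge-q(N+n)$.
\end{proof}

In the next two lemmas, $F$ is a tempered form of weight $t$ and $N$ is such
that $W_N\not\equiv0$. Let $\Sigma$ be the union of $Z$ and the zero set of
$W_N$. It is a closed discrete subset of $\D$. Put
\[
 u_N=\log\bigl(y^{N(t+N-1)}\norm{W_N}^2\bigr).
\]
In each cusp of $X$ we use standard coordinates $\xi\in\R/\Z$, $\eta>\eta_0$, in
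which the metric is $(d\xi^2+d\eta^2)/\eta^2$.

\begin{lemma}[Automorphy and growth]\label{lem:growth}
The set $\Sigma$ and the function $u_N$ are $\Gamma$-invariant. In each cusp,
$u_N\le N\log\eta+C_N$ for all large $\eta$.
\end{lemma}

\begin{proof}
For $x\in G$, the derivative $(F|_tx)^{(l)}$ equals
$(x')^{t/2+l}F^{(l)}\circ x$ plus a combination of lower derivatives of $F$
composed with $x$. Therefore
\begin{equation}\label{eq:automorphy}
 W_N(F|_tx)=W_N(F)|_{N(t+N-1)}\,x .
\end{equation}
Invariance follows, because $|x'|=(y\circ x)/y$ and the operators $U_\delta$ are
unitary.

Let $z=x0$ lie over a point of large height $\eta$. The hyperbolic unit disc
about $z$ covers each point of the cusp at most $C\eta$ times. Hence the
integral of $\norm{F|_tx}^2y^t$ over the hyperbolic unit disc about $0$ is at
most $C\eta$. By Cauchy's estimates, $\norm{(F|_tx)^{(l)}(0)}^2\le C_l\eta$. By
\eqref{eq:automorphy} and Hadamard's inequality,
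$e^{u_N(z)}=\norm{W_N(F|_tx)(0)}^2\le C\eta^N$.
\end{proof}

From now on, gradients, divergences, and lengths of tangent vectors are
hyperbolic. The Laplacian is $\Delta=y^2\partial\dbar$, and
$|\nabla\varphi|=y|\dbar\varphi|$ for real $\varphi$. Let
$b(z)=\log\cosh\dist(z,0)$. In geodesic polar coordinates one finds
\begin{equation}\label{eq:b}
 |\nabla b|=\tanh\dist(\cdot,0)\le1,\qquad
 \Delta b=1+\cosh^{-2}\dist(\cdot,0).
\end{equation}
These two facts are the source of the hyperbolic isoperimetric inequality. We
apply them to all translates at once, by means of the diagonal operators
\[
 L(z)=\diag\bigl(b(\gamma z)-b(\gamma0)\bigr)_{\gamma\in\Gamma},\qquad
 M(z)=\diag\bigl(\cosh^{-2}\dist(\gamma z,0)\bigr)_{\gamma\in\Gamma}.
\]
With $a=\gamma^{-1}0$, the entries of $L$ are
\[
 b(\gamma z)-b(\gamma0)=\log\frac{2|1-\bar az|^2-y(a)y(z)}{(1+|a|^2)\,y(z)} .
\]
The right-hand side is smooth for $(z,a)\in\D\times\overline\D$. Hence $L(z)$ is
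a bounded self-adjoint operator which depends smoothly on $z$ in operator norm.
The same is then true on $\cH$, and \eqref{eq:b} gives
\begin{equation}\label{eq:L}
 y\norm{\dbar L}\le1,\qquad \Delta L=I+M,\qquad 0\le M\le I .
\end{equation}
For $\delta\in\Gamma$ we have $M(\delta z)=U_\delta M(z)U_\delta^{-1}$, and
$L(\delta z)-U_\delta L(z)U_\delta^{-1}$ does not depend on $z$. In particular,
\[
 m_F(z)=\frac{\ip{M(z)F(z),F(z)}}{\norm{F(z)}^2}\in[0,1]
\]
is a $\Gamma$-invariant function, defined off the zeros and poles of $F$. If $F$
takes values in $\ell^2(\Gamma)$, then $m_F>0$.

\begin{lemma}[Isoperimetric inequality for Wronskians]\label{lem:isoperimetric}
On $\D\setminus\Sigma$ there are a function $\kappa\ge0$ and a smooth
$\Gamma$-invariant vector field $Y$ with $|Y|\le N$ such that
\begin{align}
 \Delta u_N&=\kappa^2-N(t+N-1),\label{eq:plucker}\\
 \dv Y&\ge N+m_F-\kappa .\label{eq:iso}
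\end{align}
If $W_{N+1}\equiv0$, then $\kappa\equiv0$.
\end{lemma}

\begin{proof}
Let $J(z)\colon\C^N\to\cH$ have columns $F(z),\dots,F^{(N-1)}(z)$, and let
$P=J(J^*J)^{-1}J^*$ be the orthogonal projection onto its range. Since $J$ is
holomorphic, differentiation gives
\begin{align*}
 \partial P&=(I-P)J'(J^*J)^{-1}J^*,\\
 \partial\dbar\log\det(J^*J)
   &=\Tr\bigl((J^*J)^{-1}J'^*(I-P)J'\bigr)=\norm{\partial P}_{\mathrm{HS}}^2 .
\end{align*}
Put $\kappa=y\norm{\partial P}_{\mathrm{HS}}$. As $\det(J^*J)=\norm{W_N}^2$ and
$\Delta\log y=-1$, we obtain \eqref{eq:plucker}.

All columns of $J'$ except possibly the last lie in the range of $J$. Therefore
$\partial P$ has rank at most one, and its trace norm $\norm{\partial P}_1$
equals its Hilbert--Schmidt norm. If $W_{N+1}\equiv0$, the last column also
lies in the range of $J$, so $\kappa\equiv0$.

Let $Y$ be the vector field dual to the real one-form $\Tr(P\,dL)$.
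Differentiating $F|_t\delta=U_\delta F$ shows that
$P(\delta z)=U_\delta P(z)U_\delta^{-1}$. Together with the transformation rule
for $L$, this makes $Y$ invariant. The derivative of $L$ along a unit tangent
vector has norm at most one, so $|Y|\le N$. By the product rule,
\[
 \dv Y=\Tr(P\,\Delta L)+y^2\operatorname{Re}\Tr(\partial P\,\dbar L).
\]
By \eqref{eq:L}, the first term equals $N+\Tr(PM)$. This is at least $N+m_F$,
because $M\ge0$ and $F$ lies in the range of $P$. The second term has modulus at
most $y^2\norm{\partial P}_1\norm{\dbar L}\le\kappa$. This proves
\eqref{eq:iso}.
\end{proof}

\section{Proofs of Theorems 1 and 3}\label{sec:proofs}

We first integrate Lemma~\ref{lem:isoperimetric} over $X$. The resulting bound
on the zeros of $W_N$ is linear in $N$, although the weight of $W_N$ is
quadratic in $N$.

\begin{proposition}[Zero count]\label{prop:zeros}
Let $F$ be a nonzero tempered form of weight $t\in\R$. Then, for every $N\ge1$,
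we have $W_N\not\equiv0$ and
\begin{equation}\label{eq:zeros}
 \frac1N\sum_{i=1}^m\ord_{p_i}W_N
 \le\frac{t-1}{4\pi}\,V-\frac1{2\pi}\int_Xm_F\,d\mu .
\end{equation}
\end{proposition}

\begin{proof}
Suppose $W_N\not\equiv0$, as is the case for $N=1$. We prove \eqref{eq:zeros}
and that $W_{N+1}\not\equiv0$. The proposition then follows by induction.

We need cutoff functions $\chi_T\in C_c^\infty(X)$. If $X$ is compact, put
$\chi_T=1$. Otherwise, fix $R$ so large that the cusp regions $\eta\ge R$ are
disjoint and avoid the image of $Z$. Fix a smooth function $\beta\ge0$ of
integral one with support in $(R,R+1)$. For $T>0$, let $\chi_T=1$ outside these
regions, and define $\chi_T=\chi_T(\eta)$ inside them by
\[
 \chi_T(R)=1,\qquad \chi_T'(\eta)=-\frac1T\int_{\eta-T}^{\eta}\beta .
\]
Then $0\le\chi_T\le1$, the function vanishes for $\eta\ge R+1+T$, and
$\chi_T\to1$ pointwise as $T\to\infty$. In a cusp,
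\[
 |\nabla\chi_T|\,d\mu=\frac{|\chi_T'(\eta)|}{\eta}\,d\xi\,d\eta,\qquad
 \Delta\chi_T\,d\mu=\frac{\beta(\eta-T)-\beta(\eta)}T\,d\xi\,d\eta .
\]
The function $u_N$ is locally integrable and satisfies the upper bound of
Lemma~\ref{lem:growth}. Hence, for large $T$,
\begin{equation}\label{eq:cutoff}
 \int_X|\nabla\chi_T|\,d\mu\le C\frac{\log T}T,\qquad
 \int_Xu_N\Delta\chi_T\,d\mu\le C\frac{\log T}T .
\end{equation}

Only finitely many points of $\Gamma\backslash\Sigma$ lie in the support of
$\chi_T$. We remove small discs about them, integrate by parts, and let the
radii tend to zero. Since $Y$ is bounded, it contributes no boundary terms.
Near $p\in\Sigma$, the function $u_N-(\ord_pW_N)\log|z-p|^2$ is smooth. With the
left-hand sides understood as limits, we get
\begin{align}
 \int\chi_T\dv Y\,d\mu&=-\int_X\ip{Y,\nabla\chi_T}\,d\mu,
   \label{eq:parts1}\\
 \int\chi_T\Delta u_N\,d\mu&=\int_Xu_N\Delta\chi_T\,d\mu
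   -4\pi\sum_{p\in\Gamma\backslash\Sigma}\chi_T(p)\ord_pW_N .
   \label{eq:parts2}
\end{align}
By \eqref{eq:cutoff}, the quantity in \eqref{eq:parts1} tends to zero as
$T\to\infty$.

If $W_{N+1}\equiv0$, then \eqref{eq:iso} gives $\dv Y\ge N$. Integrating against
$\chi_T$ and letting $T\to\infty$ gives $0\ge NV$, which is absurd. Thus
$W_{N+1}\not\equiv0$.

Next, insert $\kappa^2\ge2N\kappa-N^2$ in \eqref{eq:plucker} and use
\eqref{eq:iso}. The terms quadratic in $N$ cancel:
\[
 \Delta u_N+2N\dv Y\ge 2N(N+m_F)-N^2-N(t+N-1)=2Nm_F-N(t-1).
\]
Integrate this against $\chi_T$. In \eqref{eq:parts2} we have $\chi_T=1$ on the
image of $Z$, and $\ord_pW_N\ge0$ at all other points. By \eqref{eq:cutoff} and
dominated convergence, letting $T\to\infty$ yields
\[
 -4\pi\sum_{i=1}^m\ord_{p_i}W_N\ge2N\int_Xm_F\,d\mu-N(t-1)V .
\]
This is \eqref{eq:zeros}.
\end{proof}

The necessary conditions come from the usual comparison of von Neumann
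dimensions \cite{GHJ,Bekka,RvV}. We include the short argument in the form that
we need.

\begin{lemma}\label{lem:dimension}
If $S$ has dense range, then $r\ge d_sV$. If $S$ is injective, then
$r\le d_sV$. If $r=d_sV$ and $S$ has dense range, then $S$ is injective.
\end{lemma}

\begin{proof}
Each $\gamma\in\Gamma$ acts unitarily on $\bigoplus_pE_p$ by moving $c_p$ to
$\pi(\gamma)c_p\in E_{\gamma p}$. The operator $S$ intertwines this action with
$\pi$, and so does the partial isometry $O$ in its polar decomposition. Hence
$\norm{(O^*k_z)_p}^2$ is unchanged when $(p,z)$ is replaced by
$(\gamma p,\gamma z)$. Let $(e_{i,l})_l$ be an orthonormal basis of $E_{p_i}$.
Unfolding gives
\[
 \sum_{i,l}\norm{Oe_{i,l}}^2
 =d_s\sum_i\int_\D\norm{(O^*k_z)_{p_i}}^2\,d\mu(z)
 =d_s\int_X\norm{O^*k_z}^2\,d\mu(z).
\]
The left-hand side is at most $r$, with equality exactly when $S$ is injective.
The right-hand side is at most $d_sV$, with equality exactly when $S$ has dense
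range. All three claims follow.
\end{proof}

To exclude Riesz sequences at the critical density we deform the weight $s$.
This parallels the use of dilations for Gabor systems in \cite{FK}.

\begin{lemma}\label{lem:strict}
If $\cC(E)$ is a Riesz sequence, then $r<d_sV$.
\end{lemma}

\begin{proof}
Choose $x_i\in G$ with $x_i0=p_i$, and orthonormal bases $(g_{i,l})_l$ of the
spaces of polynomials $\pi(x_i)^{-1}E_{p_i}$. For $\alpha=(\gamma,i,l)$ put
$w_\alpha=(\gamma x_i)^{-1}$, $p_\alpha=\gamma p_i$, and $g_\alpha=g_{i,l}$.
For $t>1$ consider the Gram matrix
\[
 B_t(\alpha,\beta)=\ip{g_\alpha|_tw_\alpha,\;g_\beta|_tw_\beta}_{\cA_t}.
\]
By assumption, $B_s\ge cI$ for some $c>0$.

Let $H_t$ be the corresponding matrix with every $g_\alpha$ replaced by $1$.
There are real numbers $\theta_\alpha$, independent of $t$, such that
\[
 H_t(\alpha,\beta)=e^{it(\theta_\alpha-\theta_\beta)}
   \frac{y(p_\alpha)^{t/2}y(p_\beta)^{t/2}}{(1-\bar p_\alpha p_\beta)^{t}} .
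\]
This formula defines a positive semidefinite matrix with unit diagonal for every
$t>0$, because $(1-z)^{-t}$ has positive Taylor coefficients. Entrywise we have
$H_{t+t'}=H_tH_{t'}$ and $|H_t|=h^{t/2}$, where $h=h(p_\alpha,p_\beta)$.

Put $w=w_\alpha w_\beta^{-1}$ and $a=w^{-1}0$. By unitarity, the entrywise
quotient $Q_t=B_t/H_t$ is
\[
 Q_t(\alpha,\beta)=\frac{\ip{g_\alpha|_tw,g_\beta}_{\cA_t}}{\ip{1|_tw,1}_{\cA_t}}
 =\ip{(1-\bar az)^{-t}\,g_\alpha\circ w,\;g_\beta}_{\cA_t}.
\]
This involves only Taylor coefficients of order at most $n$. By Cauchy's
estimates on $|z|=1/2$, it is bounded and Lipschitz for $t$ near $s$, uniformly
in $\alpha$ and $\beta$.

For $\varepsilon>0$, let $\tilde B$ be the entrywise product of $B_s$ and
$\overline{H_\varepsilon}$. The Schur product theorem, applied to $B_s-cI$,
gives $\tilde B\ge cI$. Entrywise, $\tilde B=H_{s-\varepsilon}h^\varepsilon Q_s$.
Fix $s_0\in(1,s)$. For small $\varepsilon$,
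\[
 |\tilde B-B_{s-\varepsilon}|
 =h^{(s-\varepsilon)/2}\,|h^\varepsilon Q_s-Q_{s-\varepsilon}|
 \le C\varepsilon\,(1+|\log h|)\,h^{(s-\varepsilon)/2}
 \le C'\varepsilon\,h^{s_0/2}.
\]
By Lemma~\ref{lem:schur}, the difference has operator norm $O(\varepsilon)$.
So $B_{s-\varepsilon}\ge(c/2)I$ for some $\varepsilon\in(0,s-1)$. The vectors
$g_\alpha|_{s-\varepsilon}w_\alpha$, grouped according to $p_\alpha$, then span
a $\Gamma$-periodic system in $\cA_{s-\varepsilon}$ with the same $r$ and with
injective synthesis operator. Lemma~\ref{lem:dimension} gives
$r\le d_{s-\varepsilon}V<d_sV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Recall that $D(E)=r/V$.

(i) Completeness implies $r\ge d_sV$ by Lemma~\ref{lem:dimension}. Suppose that
$\cC(E)$ is not complete, and take $F$ from
Proposition~\ref{prop:reduction}(a). Lemma~\ref{lem:multiplicity}(a) and
Proposition~\ref{prop:zeros} give
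\begin{equation}\label{eq:main}
 r\Bigl(1-\frac nN\Bigr)\le d_sV-\frac1{2\pi}\int_Xm_F\,d\mu
 \qquad\text{for every }N>n .
\end{equation}
The integral is positive, since $F$ takes values in $\ell^2(\Gamma)$. Letting
$N\to\infty$ yields $r<d_sV$.

(iii) Necessity is Lemma~\ref{lem:strict}. Suppose that $\cC(E)$ is not a Riesz
sequence, and take the form of weight $2-s$ from
Proposition~\ref{prop:reduction}(c). Lemma~\ref{lem:multiplicity}(b) and
Proposition~\ref{prop:zeros} give
\[
 -r\Bigl(1+\frac nN\Bigr)\le\frac{1-s}{4\pi}V=-d_sV
 \qquad\text{for every }N>n .
\]
Hence $r\ge d_sV$.

(ii) If $\Gamma$ is cocompact and $\cC(E)$ is not a frame, then
\eqref{eq:main} holds for the form from Proposition~\ref{prop:reduction}(b).
Since $m_F\ge0$, we get $r\le d_sV$. This proves sufficiency.

Conversely, suppose that $\cC(E)$ is a frame, so that $S$ is surjective and
$r\ge d_sV$. If equality held, $S$ would be invertible by
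Lemma~\ref{lem:dimension}, contrary to Lemma~\ref{lem:strict}. Thus $r>d_sV$.
If $\Gamma$ were not cocompact, there would be points $z$ with
$R=\dist(z,Z)$ arbitrarily large. By \eqref{eq:decay} and the separation
of $Z$,
\[
 \norm{S^*k_z}^2\le C\sum_{p\in Z}h(z,p)^s
 \le C'\int_{\dist(\zeta,0)\ge R-1}y(\zeta)^s\,d\mu(\zeta).
\]
The last integral tends to zero as $R\to\infty$, which contradicts the lower
frame bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polynomial}]
Take $Z=\Gamma0$ and $E_{\gamma0}=\C\,\pi(\gamma)g$. This is a
$\Gamma$-periodic system of density $1/\vol(\Gamma)$, and $\cC(E)$ is
$\cC(g,\Gamma)$ up to normalization. Now apply Theorem~\ref{thm:periodic}.
\end{proof}

\section{Proof of Theorem 2}\label{sec:arbitrary}

The rotations of $g$ are, up to scalars, the boundary values of a holomorphic
family of windows whose centre is a monomial. We carry completeness from the
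centre to the boundary by the subharmonicity of the Fuglede--Kadison
determinant, a property that goes back to Brown \cite{Brown}. In this section
$\Gamma$ may have torsion, which does not affect \eqref{eq:translates}.

Let $\cM$ be the commutant of $\pi(\Gamma)$, and let $\Omega$ be a fundamental
domain for $\Gamma$ in $\D$. The standard trace on $\cM$ \cite{GHJ,Rad} is
\[
 \tau(A)=d_s\int_\Omega\ip{Ak_z,k_z}\,d\mu(z).
\]
It is finite, positive, faithful, and normal. It is tracial because
\[
 \tau(A^*A)=d_s^2\int_\Omega\int_\D|\ip{Ak_z,k_\zeta}|^2\,d\mu(\zeta)\,d\mu(z),
\]
and unfolding interchanges the two domains. If the analysis operator
$Tf=(\ip{f,\pi(\gamma)g})_{\gamma\in\Gamma}$ of a window $g$ is bounded, and
$Q\in\cM$ is a projection, then unfolding also gives
\begin{equation}\label{eq:trace}
 \tau(QT^*TQ)
 =d_s\int_\Omega\sum_{\gamma\in\Gamma}|\ip{k_z,\pi(\gamma)Qg}|^2\,d\mu(z)
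 =\norm{Qg}^2 .
\end{equation}
For positive invertible $A,H\in\cM$, the multiplicativity of the
Fuglede--Kadison determinant \cite{FuK} and the inequality $\log t\le t-1$ give
\begin{equation}\label{eq:det}
 \tau(\log H)-\tau(\log A)=\tau\bigl(\log(A^{-1/2}HA^{-1/2})\bigr)
 \le\tau(A^{-1}H-I).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:arbitrary}]
Assume first that $\Gamma_0$ is trivial, and normalize $\norm g=1$. Write
$g=\sum_{l\ge n}c_le_l$, where $e_l=z^l/\norm{z^l}$ and $c_n\ne0$. For
$|\zeta|\le1$ put
\[
 g_\zeta=\sum_{l\ge n}c_l\,\bar\zeta^{\,l-n}e_l .
\]
Then $\norm{g_\zeta}\le1$ and $g_0=c_ne_n$. For $|\zeta|=1$ these vectors are
the rotations of $g$, up to unimodular factors.

By \eqref{eq:translates}, Cauchy's estimates, and $\norm{z^l}\le1$, the analysis
operator of $e_l$ has norm at most $C_\rho\rho^{-l}$ for every $\rho<1$. Hence
the analysis operator $T_\zeta$ of $g_\zeta$ is bounded for $|\zeta|<1$ and is
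holomorphic in $\zeta$. All the $T_\zeta$ intertwine $\pi|_\Gamma$ with the same
unitary operators on $\ell^2(\Gamma)$. For $0<\varepsilon<1$ put
\[
 H_\zeta=T_\zeta^*T_\zeta+\varepsilon I\in\cM,\qquad
 \varphi_\varepsilon(\zeta)=\tau(\log H_\zeta).
\]
The function $\varphi_\varepsilon$ is smooth. It is subharmonic, since
$TH^{-1}T^*\le I$ and
\[
 \partial\varphi_\varepsilon=\tau(H^{-1}T^*T'),\qquad
 \dbar\partial\varphi_\varepsilon
   =\tau\bigl(H^{-1}T'^*(I-TH^{-1}T^*)T'\bigr)\ge0 .
\]
By Theorem~\ref{thm:polynomial}(i), $T_0$ is injective. So the spectral measure
of $T_0^*T_0$ with respect to $\tau$ has no atom at zero, and dominated
convergence gives
\begin{equation}\label{eq:centre}
 \varphi_\varepsilon(0)/|\log\varepsilon|\to0\qquad\text{as }\varepsilon\to0 .
\end{equation}

Let $Q_\theta\in\cM$ be the projection onto the orthogonal complement of
$\cC(g_{e^{i\theta}},\Gamma)$. Given $\varepsilon$, choose $\rho<1$ with
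$\norm{g_\rho-g}^2\le\varepsilon$, and put $\zeta=\rho e^{i\theta}$. Then
$\norm{Q_\theta g_\zeta}^2\le\norm{g_\zeta-g_{e^{i\theta}}}^2\le\varepsilon$.
Apply \eqref{eq:det} with $A=\varepsilon Q_\theta+(I-Q_\theta)$ and
$H=H_\zeta$. By \eqref{eq:trace},
\[
 \varphi_\varepsilon(\rho e^{i\theta})
 \le\tau(Q_\theta)\log\varepsilon+\varepsilon^{-1}\norm{Q_\theta g_\zeta}^2
     +\norm{(I-Q_\theta)g_\zeta}^2
 \le2-\tau(Q_\theta)\,|\log\varepsilon| .
\]
Thus $2-\varphi_\varepsilon(\rho e^{i\theta})$ is a continuous function of
$\theta$ which is at least $\tau(Q_\theta)|\log\varepsilon|$. By subharmonicity,
its mean is at most $2-\varphi_\varepsilon(0)$. For $\delta>0$, the set
$\{\theta:\tau(Q_\theta)\ge\delta\}$ therefore has normalized outer measure at
most
\[
 \frac{2-\varphi_\varepsilon(0)}{\delta\,|\log\varepsilon|}.
\]
By \eqref{eq:centre} it is a null set. As $\tau$ is faithful, $Q_\theta=0$ for
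almost every $\theta$. This proves the assertion about $K$.

Now let $\Gamma$ be any lattice with $d_s\vol(\Gamma)\le1$. For each
$f\in\cA_s$, the distance from $f$ to the span of $\cC(\pi(x)g,\Gamma)$ is upper
semicontinuous in $x$. Using a countable dense set of vectors $f$, we see that
the set of $x\in G$ for which the system is complete is a Borel set. For all
but countably many cosets $xK$, the lattice $x^{-1}\Gamma x$ has trivial
stabilizer at $0$. Applying the first part to this lattice shows that
$\cC(\pi(xk)g,\Gamma)$ is complete for almost every $k\in K$. Fubini's theorem
finishes the proof.
\end{proof}

\end{document}
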